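# A matching-free proof of Jafar's capacity theorem for dense interference networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jafar proved that the sum capacity per user of a dense phase-fading interference network converges in probability to $\frac12\log(1+2\,\mathrm{SNR})$. The known proofs of the converse add up two-user bounds, either over all near-bottleneck links or over a perfect matching of them. We observe instead that users who beat the limiting rate can have no such link between them. One union bound then proves the converse, and it improves the tail estimate from $e^{-\Omega(K)}$ to $e^{-\Omega(K^2)}$. The two coding facts that we use are proved in full.

## 1. The theorem and its earlier proofs

There are $K$ transmitter–receiver pairs, called users. At time $n$, receiver $r$ observes

$$
Y_r(n)=\sum_{t=1}^K H_{rt}(n)X_t(n)+Z_r(n),\qquad H_{rt}(n)=\sqrt{g_{rt}}\,e^{i\phi_{rt}(n)} .
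$$

The noises are i.i.d. $\mathcal{CN}(0,1)$ and the phases are i.i.d. uniform. The gains $g_{rt}$ do not change with time, and every direct gain $g_{rr}$ equals $S=\mathrm{SNR}>0$. All terminals know the channel coefficients. Transmitter $t$ sends an independent uniform message $W_t$ to receiver $t$ with average power at most $1$. The sum capacity $C_\Sigma$ is the supremum of $\sum_k R_k$ over achievable rate vectors. Logarithms are natural, and

$$
c=\tfrac12\log(1+2S).
$$

**Theorem 1.** *Let the cross gains $g_{rt}$, $r\ne t$, be i.i.d. from a fixed law that gives positive probability to every neighbourhood of $S$. Then $C_\Sigma\ge Kc$ always. For every $\varepsilon>0$ there is a $p>0$, independent of $K$, such that*

$$
\Pr\big[C_\Sigma>(1+2\varepsilon)Kc\big]\le 2^K e^{-pm(m-1)},\qquad m=\lceil\varepsilon K\rceil. \tag{1}
$$

*In particular, $C_\Sigma/K\to c$ in probability.*

The convergence statement is Theorem 4 of Jafar [1], under the same support hypothesis. The lower bound is due to Nazer, Gastpar, Jafar and Vishwanath [2].

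### Earlier proofs of the converse

We know of two. Both use Jafar's insight that a cross gain $g_{rt}$ close to $S$ is a *bottleneck*: it limits $R_r+R_t$ to about $2c$.

* **Jafar [1]** sums these constraints over all such links. Different users occur in different numbers of constraints. He controls the resulting errors by two variance computations and the inequalities of Jensen, Markov and Chebyshev.
* **Johnson, Aldridge and Piechocki [3, §1.6]** give the simplest earlier proof that we know. They sum the constraints over a perfect matching in a random bipartite graph. The matching exists by a theorem of Erdős and Rényi [4]. They derive it from König's theorem and a union bound over blocking pairs of all sizes, estimated separately in two ranges. Their tail bound is $e^{-\Omega(K)}$.

### What is new

The new proof is in Section 2. It never adds two-user constraints together, so it needs no matching, no degree estimate and no concentration inequality. It also gives the stronger bound (1). Its only probabilistic step is the union bound over vertex subsets, used as in Erdős [5].

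Like the earlier proofs, it needs a two-user outer bound and the achievability of $c$. These are known in substance, and Section 3 proves them from textbook facts [9]. No result of [1]–[4] is assumed.

Section 4 is not needed for Theorem 1. It uses the same observation to characterize all of Jafar's bottleneck states, which yields his other theorems [1, Theorems 2 and 3].

## 2. Proof of Theorem 1

The following two facts hold for every fixed choice of cross gains.

**Lemma 2.** *Every achievable rate vector satisfies $R_t\le\log(1+S)\le 2c$. If $r\neq t$ and $g_{rt}>0$, it also satisfies*

$$
R_r+R_t\le b(g_{rt}),\qquad\text{where}\quad b(g)=\log\big(1+S+\max\{g,\,S^2/g\}\big).
$$

**Lemma 3.** *The rates $R_r=\frac12\log(1+2g_{rr})$ are simultaneously achievable, even if the direct gains are unequal.*

**Proof of Theorem 1.** Lemma 3 gives $C_\Sigma\ge Kc$.

Call a cross link *tight* if $g_{rt}>0$ and $b(g_{rt})\le 2(1+\varepsilon)c$. Since $b$ is continuous and $b(S)=2c$, links are tight independently with some probability $p>0$.

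Suppose that an achievable rate vector has sum greater than $(1+2\varepsilon)Kc$. Let $F=\{k:R_k>(1+\varepsilon)c\}$ be its set of *fast* users. No rate exceeds $2c$, so

$$
(1+2\varepsilon)Kc<\sum_k R_k\le(1+\varepsilon)Kc+|F|\,c ,
$$

and hence $|F|\ge m$. By Lemma 2, **no tight link joins two fast users.**

So the event in (1) implies that some $m$ users have no tight link among them. There are at most $2^K$ sets of $m$ users, and each has this property with probability $(1-p)^{m(m-1)}\le e^{-pm(m-1)}$. This proves (1). ∎

The rate vector may depend on the gains in any way, because the union bound covers every possible set of fast users.

**Remarks.**

1. The order $K^2$ in the exponent cannot be improved for general laws. If $\Pr[g_{12}=0]=a>0$, then all cross links vanish with probability $a^{K(K-1)}$, and in that case $C_\Sigma/K=\log(1+S)>c$.
2. Replace $2^K$ by $K^m$ and take $m=1+\lceil(2/p)\log K\rceil$. The same argument shows that, with probability at least $1-K^{-m}$, *every* achievable rate vector has fewer than $m=O(\log K)$ fast users.

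## 3. Proofs of the two lemmas

### Proof of Lemma 2

The method is to let one observer decode both messages, reducing its noise if necessary. It goes back to Sato [6] and Carleial [7]. For this model, the case $g_{rt}=S$ is in [1] and the case $g_{rt}\ge S$ is in [3]. Theorem 1 also needs $g_{rt}<S$, for example when the gains are uniform on $[0,S]$. We treat all cases together.

If receiver $t$ is given all the other messages, it sees a Gaussian channel with signal-to-noise ratio $S$. Hence $R_t\le\log(1+S)$.

For the second bound, take codes of length $N\to\infty$ with vanishing error probability. Let $\Omega$ consist of all channel coefficients and all messages other than $W_r$ and $W_t$. Put $g=g_{rt}$ and $\sigma^2=\min\{1,g/S\}$. Define the length-$N$ sequence

$$
V=H_{rr}X_r+H_{rt}X_t+\sigma Z ,
$$

where $Z$ is fresh i.i.d. $\mathcal{CN}(0,1)$ noise. To *simulate* an output means to produce a sequence that has the same joint law with the messages and channel coefficients.

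* From $(V,\Omega)$ one can simulate $Y_r$. Add the known signals of the other $K-2$ users, and independent Gaussian noise of variance $1-\sigma^2$.
* From $(V,W_r,\Omega)$ one can simulate $Y_t$. The sequence $(H_{tt}/H_{rt})(V-H_{rr}X_r)$ equals $H_{tt}X_t$ plus Gaussian noise of variance $\sigma^2S/g\le1$. Add the known signals of all users other than $t$, and raise the noise variance to $1$.

Fano's inequality, data processing and the chain rule give

$$
\begin{aligned}
N(R_r+R_t)-o(N)&\le I(W_r;V\mid\Omega)+I(W_t;V\mid W_r,\Omega)\\
&=h(V\mid\Omega)-N\log(\pi e\sigma^2).
\end{aligned}
$$

Given $\Omega$, the inputs $X_r$ and $X_t$ are independent. So the conditional variance of $V(n)$, averaged over $n$ and $\Omega$, is at most $S+g+\sigma^2$. The Gaussian maximum-entropy bound and the concavity of the logarithm give

$$
h(V\mid\Omega)\le N\log\big(\pi e(S+g+\sigma^2)\big).
$$

Therefore $R_r+R_t\le\log\big(1+(S+g)/\sigma^2\big)=b(g)$. ∎

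### Proof of Lemma 3

This is the ergodic alignment scheme of [2]: send each symbol twice, at two times when the cross coefficients are nearly opposite. For $K=1$ the claim follows from Shannon's theorem, so let $K\geq2$.

Each receiver first rotates its output to make its direct phase zero. The cross phases remain i.i.d. uniform.

*Pairing the time slots.* Fix an integer $M\ge2$ and put $\rho=1-1/M$. Cut the circle into $2M$ equal arcs. The *type* of a slot is the list of arcs containing its cross phases. Adding $\pi$ to all cross phases turns each type $\tau$ into a different type $\bar\tau$ with the same probability $q_\tau$.

There are finitely many types. By the law of large numbers, with probability tending to $1$, every type $\tau$ occurs at least $\lfloor\rho q_\tau N\rfloor$ times in $N$ slots. Declare an error otherwise. For each $j\le\lfloor\rho q_\tau N\rfloor$, pair the $j$th slot of type $\tau$ with the $j$th slot of type $\bar\tau$. This gives $L$ pairs, labelled in advance by $(\{\tau,\bar\tau\},j)$, where $L/N\to\rho/2$.

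*Coding.* Give the users independent random codebooks of length $L$ with i.i.d. $\mathcal{CN}(0,1)$ entries. Each transmitter sends one code symbol $x_t$ in both slots $n,n'$ of a pair, and is silent in unpaired slots. Receiver $r$ forms

$$
Y_r(n)+Y_r(n')=2\sqrt{g_{rr}}\,x_r+\sum_{t\ne r}\big(H_{rt}(n)+H_{rt}(n')\big)x_t+Z_r(n)+Z_r(n').
$$

By the pairing, $|H_{rt}(n)+H_{rt}(n')|\le\sqrt{g_{rt}}\,\pi/M$ for $t\neq r$.

Condition on the channel coefficients. The terms after the first then form Gaussian noise, independent from pair to pair and independent of user $r$'s codebook and message. Its variance is known and is at most

$$
v_r=2+(\pi/M)^2\sum_{t\neq r}g_{rt}.
$$

The receiver adds independent noise to make the variance exactly $v_r$. It now has an ordinary Gaussian channel with a Gaussian random codebook. By Shannon's random coding theorem, its error probability tends to $0$ at any rate below $\log(1+4g_{rr}/v_r)$ per pair.

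*Power and rate.* If a codeword would use energy greater than $N$, send zero instead. Since $2L\le\rho N$, this happens with probability tending to $0$. Take a union bound over the $K$ users and fix a good choice of codebooks. This achieves all rates below

$$
\frac{\rho}{2}\log\Big(1+\frac{4g_{rr}}{v_r}\Big)
$$

per slot. As $M\to\infty$, this tends to $\frac12\log(1+2g_{rr})$. ∎

The proof of Theorem 1 is now complete.

## 4. Supplement: all bottleneck states

Let $K\ge2$, and let $B$ be a set of cross links whose gains are fixed at $S$. Following [1], call $B$ a *bottleneck state* if $C_\Sigma$ does not depend on the remaining cross gains.

In [1] the remaining gains may also vary in time, as an i.i.d. process that is independent of the phases and known to all terminals. Both lemmas extend to this case.

* The proof of Lemma 2 is unchanged for a link of constant gain.
* In Lemma 3, discard slots in which some cross gain exceeds $M$, and let the type also record each $\lfloor M\sqrt{g_{rt}(n)}\rfloor$. The residual cross coefficients then have modulus at most $1/M+\pi/\sqrt M$. This bound and the discarded fraction both tend to $0$ as $M\to\infty$.

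Let $G$ be the graph on the users in which $r$ and $t$ are adjacent when $(r,t)$ or $(t,r)$ lies in $B$. Write $\Gamma(A)$ for the set of neighbours of a set $A$.

**Theorem 4.** *The set $B$ is a bottleneck state if and only if*

$$
|\Gamma(A)|\ge|A|\quad\text{for every independent set $A$ of $G$.} \tag{2}
$$

*In that case $C_\Sigma=Kc$.*

Condition (2) is Tutte's condition for a fractional perfect matching [8]. We do not use this equivalence.

**Proof.** Assume (2), and take an achievable rate vector. Every edge $rt$ gives $R_r+R_t\le2c$. So for each $x>0$, the users with rate above $c+x$ form an independent set, and their neighbours have rate below $c-x$. By (2),

$$
\#\{k:R_k>c+x\}\le\#\{k:R_k<c-x\}.
$$

Integrating over $x>0$ gives $\sum_k(R_k-c)^+\le\sum_k(c-R_k)^+$, that is, $\sum_kR_k\le Kc$. With Lemma 3, this shows that $C_\Sigma=Kc$ whatever the remaining gains are.

Conversely, let $A$ be independent with $|\Gamma(A)|<|A|$. If all remaining gains equal $S$, then $C_\Sigma=Kc$, because the complete graph satisfies (2). We show that $C_\Sigma>Kc$ if they all equal $0$.

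Let $D$ be the set of users outside $A\cup\Gamma(A)$, and split time into two parts.

* For a fraction $1-\lambda$ of the time, all users apply Lemma 3. They use power $1/(1+\lambda)$ on $A$, power $1/(1-\lambda)$ on $\Gamma(A)$, and power $1$ on $D$. These powers simply rescale the gains.
* For the remaining fraction $\lambda$, the users in $\Gamma(A)$ are silent. Those in $A$ transmit free of interference with power $2/(1+\lambda)$. Those in $D$ hear nothing from $A$, and apply Lemma 3 among themselves with power $1$.

Every user has average power $1$. With $f(d)=d\log(1+S/d)$, the sum rate is

$$
|A|\,f\Big(\frac{1+\lambda}{2}\Big)+|\Gamma(A)|\,f\Big(\frac{1-\lambda}{2}\Big)+|D|\,c .
$$

At $\lambda=0$ this equals $Kc$ and has derivative $\frac12\big(|A|-|\Gamma(A)|\big)f'(\tfrac12)$. The derivative is positive, since

$$
f'(\tfrac12)=\log(1+2S)-\frac{2S}{1+2S}>0 .
$$

So the sum rate exceeds $Kc$ for small $\lambda>0$. ∎

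**Corollary 5** (Jafar [1, Theorems 2 and 3]). *For even $K$, the smallest bottleneck states consist of exactly $K/2$ disjoint links. For odd $K\ge3$, they have $(K+3)/2$ links. Their sum capacity is $Kc$. Moreover, there is a bottleneck state that is not of smallest size but ceases to be a bottleneck state when any link is removed.*

**Proof.** Condition (2) can be checked on each component separately. A single edge and a triangle satisfy it. So $K/2$ disjoint links suffice for even $K$, and a triangle with $(K-3)/2$ further disjoint links suffices for odd $K$.

A tree with an odd number of vertices violates (2): take its larger colour class. Now consider a component, with $v$ vertices, of the graph of a bottleneck state.

* If $v$ is even, it has at least $v-1\ge v/2$ edges, and exactly $v/2$ only when it is a single edge.
* If $v$ is odd, it is not a tree. So $v\ge3$, and it has at least $v\ge(v+3)/2$ edges.

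Summing over components gives both lower bounds and the disjointness for even $K$.

Finally, two disjoint triangles form a bottleneck state with six links for $K=6$, where the minimum is three. Removing any link creates a three-vertex tree component, which violates (2). ∎
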